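# Prompt $J/\psi$-pair production at large rapidity separation: all-order resummation of the loop-induced contribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompt $J/\psi$ pairs with a large rapidity separation $\Delta y$ are used at the LHC to extract double parton scatterings (DPS). The leading colour-singlet background in this region is a loop-induced (LI) term, which has so far been computed only at its lowest order, $\alpha_S^6$. We resum its corrections in $\eta=3\alpha_S|\Delta y|/\pi$ at leading-logarithmic accuracy, which is a four-reggeon problem. For three colours, we solve it near the back-to-back configuration at any $P_T$, and at any azimuthal separation at large $P_T$. The resummation turns the $P_T^{-8}$ spectrum into $P_T^{-8-4\eta}$ for $\eta<1/2$ and into $P_T^{-10}$ for $\eta>1/2$. In the azimuthal range used to normalise the DPS, the large-$P_T$ LI yield is proportional to the square of the BFKL Green function, with a coefficient that we compute. For arbitrary symmetric cuts, the published four-reggeon spectrum limits the first correction to $+0.674\,\eta$ and, at large $N_c$, the all-order enhancement to $e^{0.674\eta}$. We also resum the only other colour-singlet term of the same order, the double-real emission, and find that it dominates at asymptotically large $P_T$.

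## 1 Introduction

Double parton scatterings (DPS) give access to the correlations between partons in the proton. For gluons, one of the best probes is the production of two prompt $J/\psi$, which CMS, ATLAS and LHCb have measured [1]. The DPS fraction is largest when the mesons are far apart in rapidity. An extraction of DPS is thus only as reliable as our knowledge of the single parton scatterings (SPS) in that region.

Lansberg, Shao, Yamanaka and Zhang [2] showed that the colour-singlet (CS) SPS yield at large $|\Delta y|$ is led by a loop-induced (LI) term of order $\alpha_S^6$, in which two gluons are exchanged in the $t$ channel. They found this term too small to explain the data.

Their result is of lowest order in a region where each further order brings a factor $\alpha_S|\Delta y|$. For a single exchanged gluon, these corrections build up the BFKL growth [3], $e^{4\eta\ln2}$, which is about 5 in the outermost LHC bins. It was not known what they do to the LI term. That term is also exactly back to back at lowest order, so that its contribution to the ATLAS control region could only be modelled by a $k_T$ smearing.

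In this paper we resum these corrections. Our main results are:

- the back-to-back peak at any $P_T$, Eq. (13);
- the large-$P_T$ cross section, Eqs. (16), (18) and (19);
- a bound for arbitrary cuts, Eqs. (22) and (23).

Section 2 fixes the notation and reviews the existing calculations, and section 3 sets up the evolution. Section 4 treats the LI term and section 5 the double-real (DR) term. The appendices collect the colour matrices, some integrals and the DR vertex.

## 2 Kinematical variables and existing calculations

### 2.1 Kinematical variables

We label the mesons such that $Y=y_1-y_2>0$. Their transverse momenta are $p_1$ and $p_2$, and we write $p$ for $p_1$ when $p_2\simeq-p_1$. All vectors below are two-dimensional.

| Symbol | Definition |
|---|---|
| $m$, $M$ | charm mass and meson mass, $M=2m$ |
| $R$ | modulus of the radial wave function at the origin |
| $Q$ | transverse momentum of the pair, $p_1+p_2$ |
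| $\tau$, $\tau_0$ | $P_T^2/M^2$, and its value at a cut $P_T>P_0$ |
| $\eta$ | $\alpha_SN_cY/\pi$, with $N_c=3$ |
| $b_0$ | $2e^{-\gamma_E}$ |

For orientation, $\alpha_S=0.18$ and $Y=3.5$ give $\eta=0.6$. The ATLAS control region is $Y\ge1.8$, $\Delta\phi\le\pi/2$.

### 2.2 Status of the existing calculations

1. Two-gluon exchange between heavy-quark loops was studied long ago at high energy [4]. Baranov et al. [5] evaluated both the one- and the two-gluon exchange at $\mathcal O(\alpha_S^6)$. The exact LI term was computed for $J/\psi+\Upsilon$ in Ref. [6] and for $J/\psi$ pairs in Ref. [2]. We claim no novelty for these lowest-order mechanisms.
2. Next-to-leading-order calculations of quarkonium pairs, including the most recent one [7], stop at $\alpha_S^5$. They do not contain these terms.
3. He, Kniehl, Nefedov and Saleev [8] resummed $\alpha_SY$ in the channels where one gluon is exchanged at $\mathcal O(\alpha_S^4)$. These do not include ${}^3S_1^{[1]}+{}^3S_1^{[1]}$. The impact factors of Refs. [9, 10] also describe single-gluon exchange.
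4. Khoze, Martin, Ryskin and Stirling [11] noted, for single $J/\psi$ production, that the corrections to two-gluon exchange involve four reggeons. They also pointed to a two-Pomeron contribution. They left the resummation open because the four-reggeon eigenfunctions were not known.

To our knowledge, the LI term has not been resummed before. Our solution does not need these eigenfunctions.

## 3 Theory framework

We work in QCD at leading order in the heavy-quark velocity, with only gluons and light quarks in the proton. We use the standard reggeon calculus [3, 12, 13] in the leading-logarithmic (LL) limit, $\alpha_S\to0$ at fixed $\eta$. Limits in $Q$ or $\tau$ are taken afterwards, by the method of regions.

We quote partonic cross sections for direct production. For the LI term, the hadronic cross section per unit $y_1$ and $y_2$ follows on multiplying by $x_1g(x_1)\,x_2g(x_2)$, with $x_{1,2}=m_{T1,2}\,e^{\pm y_{1,2}}/\sqrt s$.

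### 3.1 Contributions at large rapidity separation

Each quark line that spans the interval $Y$ costs a factor $e^{-Y/2}$ in the amplitude. At leading power in $e^{-Y}$, the two mesons therefore belong to separate charm lines, and only gluons cross the interval.

A closed charm line that forms a ${}^3S_1^{[1]}$ state needs at least three gluon vertices, because of colour and charge conjugation. Producing $J/\psi+c\bar c$ at one end needs four vertices. The leading-power amplitude thus starts at $g^6$, with all six vertices on the two charm loops.

Each loop absorbs one incoming gluon. The remaining legs can be joined in two ways:

- **LI:** two gluons are exchanged, giving $gg\to J/\psi\,J/\psi$.
- **DR:** one gluon is exchanged, giving $gg\to(J/\psi\,g)+(J/\psi\,g)$.

All other $\mathcal O(\alpha_S^6)$ terms involve an amplitude of order $g^4$ or $g^5$, and are power suppressed.

The LL evolution conserves the number of reggeons on each side of the final-state cut. Changing this number costs extra powers of $g$ without a further logarithm [13]. Interferences between one and two reggeons also cost extra powers of $g$, since the final states must match. The complete LL CS cross section is therefore the sum of the LI term evolved with four reggeons and the DR term evolved with two.

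### 3.2 The lowest-order loop-induced term

Let the $c\bar c$ pair in the incoming gluon receive a relative transverse momentum $\kappa$. Apart from colour, its light-cone overlap with the meson is

$$
g\,\frac{\sqrt{MR^2/16\pi}}{m^2+\kappa^2},
$$

and the helicity is conserved, as for a photon [4, 14].

Two gluons $k_1,k_2$ attached to the same quark give $\kappa=(k_1+k_2)/2$. Attached to different quarks, they give $\kappa=(k_1-k_2)/2$ and the opposite sign. Each case occurs twice, with the colour factor $d^{abc}/(4\sqrt{N_c})$. The vertex is thus

$$
V^{abc}=-2g\sqrt{\frac{MR^2}{16\pi N_c}}\;d^{abc}\,j,\qquad
j(k_1,k_2)=\frac1{M^2+(k_1-k_2)^2}-\frac1{M^2+(k_1+k_2)^2}. \tag{1}
$$

With $k_1+k_2=p$ and $d^{acd}d^{bcd}=\tfrac53\delta^{ab}$, the eikonal amplitude is

$$
\mathcal A=i\hat s\,g^4\!\int\!\frac{d^2k_1}{(2\pi)^2}\frac{V^{acd}V^{bcd}}{k_1^2k_2^2}
=\frac{20i}{9}\,\hat s\,\alpha_S^3MR^2\,B\,\delta^{ab},\qquad
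B=\int\!\frac{d^2k_1}{k_1^2k_2^2}\,j^2 . \tag{2}
$$

Set $\ell=(k_1-k_2)/2$. The azimuthal average of $1/(k_1^2k_2^2)$ is $1/|\ell^4-p^4/16|$. With $u=\ell^2/m^2$, we obtain $B=4\pi f(\tau)/[M^2(M^2+p^2)^2]$, where

$$
f(\tau)=\int_0^\infty\!\frac{|u-\tau|\,du}{(u+\tau)(u+1)^2}
=1-\frac{2\tau}{(1-\tau)^2}\ln\frac{(1+\tau)^2}{4\tau}. \tag{3}
$$

The colour average gives a factor $1/8$, so that

$$
\frac{d\hat\sigma_0}{d^2p}=\mathcal N B^2=\frac{50\,\alpha_S^6R^4}{81\,M^2}\,\frac{f(\tau)^2}{(M^2+p^2)^4},\qquad
\mathcal N=\frac{25\,\alpha_S^6M^2R^4}{648\,\pi^2}. \tag{4}
$$

### 3.3 Evolution in rapidity

Reggeons 1 and 2 belong to the amplitude, and reggeons 3 and 4 to its conjugate. We integrate the cross section with real weights $w_1(p_1)\,w_2(-p_2)$, which contain the cuts and the gluon densities. Then

$$
\hat\sigma_{\rm LI}=\mathcal N\,\langle\Psi_{w_1}|e^{\eta H}|\Psi_{w_2}\rangle,\qquad
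\Psi_w=w(k_1+k_2)\,j(k_1,k_2)\,j(k_3,k_4)\,|8_S\rangle . \tag{5}
$$

Here $|8_S\rangle$ is the normalised colour state $d^{aa_1a_2}d^{aa_3a_4}$, and the scalar product has the measure $\delta^2(\sum k_i)\prod_id^2k_i/k_i^2$. At $\eta=0$, Eq. (5) reduces to Eq. (4).

The Bartels–Kwieciński–Praszałowicz Hamiltonian [12] is self-adjoint for this product. It reads

$$
H\Psi=-\frac12\sum_i\ln\frac{k_i^2}{\lambda^2}\,\Psi
+\sum_{i<j}c_{ij}\!\int\!\frac{d^2\kappa}{2\pi}\,
\frac{k_i^2k_j'^2+k_j^2k_i'^2-\kappa^2(k_i+k_j)^2}{(\kappa^2+\lambda^2)\,k_i'^2k_j'^2}\,\Psi(k_i',k_j'), \tag{6}
$$

with $k_i'=k_i+\kappa$, $k_j'=k_j-\kappa$ and $c_{ij}=-T_i\cdot T_j/N_c$. Colour conservation gives

$$
c_{12}=c_{34}\equiv c_s,\quad c_{13}=c_{24}\equiv c_t,\quad c_{14}=c_{23}\equiv c_u,\quad c_s+c_t+c_u=1 . \tag{7}
$$

These $5\times5$ matrices are given in appendix A. By Eq. (7), the regulator $\lambda$ cancels and $H=\sum_{i<j}c_{ij}h_{ij}$, where $h_{ij}$ is the singlet BFKL kernel.

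Let $x_i$ be the position conjugate to $k_i$. If $|x_{ij}|$ is large compared with the inverse reggeon momenta, only soft $\kappa$ contribute to the integral in Eq. (6). The integral then becomes a multiplication by

$$
\int\!\frac{d^2\kappa}{\pi}\,\frac{e^{i\kappa\cdot x_{ij}}}{\kappa^2+\lambda^2}\;\to\;\ln\frac{b_0^2}{\lambda^2x_{ij}^2}. \tag{8}
$$

We shall also need the forward BFKL Green function [3]. With $t=\ln(|k|/|k'|)$ and $\theta$ the angle between $k$ and $k'$,

$$
G(k,k')=\frac{\hat G(t,\theta)}{|k||k'|},\qquad
\hat G=\frac1{2\pi^2}\sum_n\int\! d\nu\;e^{2i\nu t+in\theta+\eta\chi_n(\nu)}, \tag{9}
$$

where $\chi_n(\nu)=2\psi(1)-2\,{\rm Re}\,\psi\big(\tfrac{1+|n|}2+i\nu\big)\le4\ln2$.

## 4 Colour-singlet contributions: resummed loop-induced term

### 4.1 The back-to-back peak at any $P_T$

The momentum $Q$ is conjugate to $X=(x_1+x_2-x_3-x_4)/2$. For $|Q|\ll\min(M,P_T)$, the pairs (12) and (34) are far apart, and each remains in the octet state, $c_s=\frac12$. The four terms of Eq. (6) that connect the two pairs take the form (8) with $x_{ij}\simeq X$. Their colour factors add up to $2-2c_s=1$. Hence

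$$
H=\hat H_{12}+\hat H_{34}-\ln\frac{p^2X^2}{b_0^2}. \tag{10}
$$

Here $\hat H$ is the octet kernel of one pair, from which the gluon trajectory $-\frac12\ln(p^2/\lambda^2)$ has been subtracted.

This kernel was diagonalised by Bartels, Lipatov and Sabio Vera [15]. In complex notation, write $k_1/k_2=e^{\rho+i\varphi}$, so that $d^2k_1/(k_1^2k_2^2)=d\rho\,d\varphi/p^2$. The eigenfunctions are $e^{2i\nu\rho+in\varphi}$. The eigenvalues are $-E_{\nu n}/2$, with

$$
E_{\nu n}=2\,{\rm Re}\,\psi\Big(1+\frac{|n|}2+i\nu\Big)-2\psi(1)-\frac{|n|}{2(\nu^2+n^2/4)}\;\ge\;2-4\ln2 .
$$

In these variables, with $\xi=(1-\tau)/(1+\tau)$, the vertex (1) is

$$
j=\frac{1-\xi}{M^2+p^2}\,U,\qquad U=\frac{\cos\varphi}{\cosh\rho+\xi\cos\varphi}.
$$

We expand $U$ in $\xi$ and use $\int d\rho\,e^{2i\nu\rho}\cosh^{-l}\rho=2^{l-1}|\Gamma(l/2+i\nu)|^2/\Gamma(l)$. The Fourier coefficients are

$$
a_n(\nu)\equiv\int\!\frac{d\rho\,d\varphi}{2\pi}\,e^{-2i\nu\rho-in\varphi}\,U
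=\frac12\sum_{\substack{k\ge0\\ l=|n|+2k\ge1}}\frac{l\,(-\xi)^{l-1}\,|\Gamma(l/2+i\nu)|^2}{k!\,(k+|n|)!}. \tag{11}
$$

By Parseval's identity, inserting $e^{\eta\hat H}$ in $B$ replaces $f(\tau)$ by

$$
f(\tau,\eta)=\frac{1-\xi^2}{2\pi}\sum_n\int\! d\nu\;a_n(\nu)^2\,e^{-\eta E_{\nu n}/2}. \tag{12}
$$

The last term of Eq. (10) is Fourier transformed to $Q$. For $0<\eta<1$, the leading behaviour at small $Q$ is then

$$
\boxed{\;\frac{d\hat\sigma_{\rm LI}}{d^2p\,d^2Q}=\frac{50\,\alpha_S^6R^4}{81\,M^2}\,\frac{f(\tau,\eta)^2}{(M^2+p^2)^4}\;\Sigma(Q)\;} \tag{13}
$$

with

$$
\Sigma(Q)=\int\!\frac{d^2X}{(2\pi)^2}\,e^{iQ\cdot X}\Big(\frac{p^2X^2}{b_0^2}\Big)^{-\eta}
=\frac{e^{-2\gamma_E\eta}\,\Gamma(1-\eta)}{\pi\,\Gamma(\eta)\,Q^2}\Big(\frac{Q^2}{p^2}\Big)^{\eta}. \tag{14}
$$

Smaller values of $X$ give terms that are regular at $Q=0$, and thus subleading for $\eta<1$.

The $\delta^2(Q)$ of the lowest order has become a calculable power law. The form factor satisfies $f(\tau,\eta)=f(1/\tau,\eta)$ and $f(\tau,\eta)\le f(\tau)\,e^{(2\ln2-1)\eta}$. As a check, Eqs. (11) and (12) at $\eta=0$ give $\frac12+\frac14\xi^2+\dots$, in agreement with Eq. (3).

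### 4.2 Large $P_T$ at small imbalance

For $\tau\gg1$, the vertex is concentrated at $|\ell|\sim m$, where $j\simeq1/[4(m^2+\ell^2)]$. Its Fourier transform is proportional to $K_0(m|x_{12}|)$. Each of the four reggeons thus carries a momentum $\pm p/2$, while their separations are of order $1/m\gg1/P_T$.

Eq. (8) then applies to every pair, and Eq. (6) becomes

$$
H=-\sum_{i<j}c_{ij}\ln\frac{p^2x_{ij}^2}{4b_0^2}. \tag{15}
$$

This operator is diagonal in the positions, so its exponential is that of a finite matrix.

The configuration is that of Landshoff's independent scatterings, whose Sudakov suppression is known from elastic processes [16]. The matrix (15) has the form of the rapidity anomalous dimension of DPS [17].

With $r=x_{12}$ and $r'=x_{34}$, the other separations are

$$
x_{13},\,x_{24}=X\pm\tfrac12(r-r'),\qquad x_{14},\,x_{23}=X\pm\tfrac12(r+r').
$$

Each end of the rapidity interval supplies a factor $K_0(m|r|)K_0(m|r'|)$. Let $\langle\!\langle\cdots\rangle\!\rangle$ denote the average over $r$ and $r'$, each with the normalised weight $(m^2/\pi)K_0^2(m|r|)\,d^2r$. For $|Q|\sim M$ and $\eta<1$,

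$$
\boxed{\;\frac{d\hat\sigma_{\rm LI}}{d^2p\,d^2Q}=\frac{d\hat\sigma_0}{d^2p}\int\!\frac{d^2X}{(2\pi)^2}\,e^{iQ\cdot X}
\Big\langle\!\Big\langle\,\langle8_S|\exp\Big[-\eta\sum_{i<j}c_{ij}\ln\frac{p^2x_{ij}^2}{4b_0^2}\Big]|8_S\rangle\,\Big\rangle\!\Big\rangle\;} \tag{16}
$$

Since $\sum_{i<j}c_{ij}=2$, the whole $P_T$ dependence of the average is a factor $\tau^{-2\eta}$. The restriction $\eta<1$ ensures that the singularities at $x_{ij}=0$ are integrable, because no eigenvalue of $c_{ij}$ exceeds 1.

Eq. (16) can be checked against section 4.1. At large $X$, Eq. (15) reduces to Eq. (10) with $\hat H_{12}=-\frac12\ln[p^2r^2/(16b_0^2)]$. On the other hand, for $|\ell|\ll P_T$ one has $\rho+i\varphi\simeq4\ell/p$, so that $\nu^2+n^2/4=p^2r^2/64$. The limit $E_{\nu n}\simeq\ln(\nu^2+n^2/4)+2\gamma_E$ then gives the same operator, constant included.

Integrating Eq. (16) over $Q$ sets $X=0$. The spectrum (4) is multiplied by $C(\eta)\,\tau^{-2\eta}$, where, in units $m=1$,

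$$
C(\eta)=b_0^{4\eta}\Big\langle\!\Big\langle\,\langle8_S|\exp\Big\{-2\eta\Big[c_s\ln(|r||r'|)+2c_t\ln\frac{|r-r'|}2+2c_u\ln\frac{|r+r'|}2\Big]\Big\}|8_S\rangle\,\Big\rangle\!\Big\rangle . \tag{17}
$$

The integrand behaves as $|r\mp r'|^{-4\eta}$ near $r=\pm r'$. The integral therefore converges only for $\eta<1/2$, and another region must take over beyond this value.

### 4.3 Large $P_T$ at large imbalance

To find all the regions, we group the reggeons into clusters of size $1/P_T$, separated by distances of order $1/M$. Hard momentum can only be exchanged within a cluster.

Between clusters, Eq. (8) applies. By colour conservation, the corresponding colour factors add up to $\sum_aC_a/(2N_c)$, where $C_a$ is the Casimir of cluster $a$. Each cluster therefore contributes a factor $\tau^{-\eta C_a/(2N_c)}$.

In the $Q$-integrated cross section, $X$ vanishes up to $1/P_T$, so that $|x_{13}|\simeq|x_{24}|$ and $|x_{14}|\simeq|x_{23}|$. This leaves the following possibilities, up to logarithms of $\tau$.

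| Clusters | Relative volume | Evolution factor |
|---|---|---|
| four single reggeons | $1$ | $\tau^{-2\eta}$ |
| (13)(24) or (14)(23), singlets | $\tau^{-1}$ | $1$ |
| the same, non-singlets | $\tau^{-1}$ | $\tau^{-\eta}$ or less |
| (12) or (34), and two single reggeons | $\tau^{-1}$ | $\tau^{-3\eta/2}$ |
| (1234) | $\tau^{-2}$ | $1$ |

For any $\eta>0$, one of the first two lines dominates. An imbalance $|Q|\sim P_T$ requires a cluster that joins the amplitude to its conjugate. It is thus governed by the second line.

In that region, the two singlets evolve as independent BFKL ladders. The cross section is the product of $\mathcal N$ and three factors.

1. **Colour.** Each of the two pairings has weight $1/8$ in $|8_S\rangle$ (appendix A), giving $1/4$.

2. **Ladders.** They carry momentum transfers $\pm\Delta$ of order $M$, which can be neglected inside them. Each runs from $k=p_1/2$ to $k'=-p_2/2$ and gives $G(k,k')/(k^2k'^2)$. Since $G(k,k')=4G(p_1,-p_2)$, the two ladders give $4096\,G(p_1,-p_2)^2/(p_1^4p_2^4)$.

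3. **Vertices.** At fixed $\Delta$, each end gives
$$
S(\Delta)=\int d^2\ell\;j(\ell)\,j(\ell-\Delta)=\frac1{16}\int d^2r\,e^{i\Delta\cdot r}K_0^2(m|r|).
$$
By appendix B, $\int d^2\Delta\,S^2=7\pi^3\zeta_3/(64M^2)$.

Multiplying these factors, we find

$$
\boxed{\;\frac{d\hat\sigma_{\rm LI}}{d^2p_1\,d^2p_2}=\frac{350\,\pi\,\zeta_3}{81}\,\alpha_S^6R^4\,\frac{G(p_1,-p_2)^2}{p_1^4\,p_2^4}\;} \tag{18}
$$

This has the two-ladder structure of a DPS contribution to Mueller–Navelet jets [18]. Here, however, it arises from a single pair of incoming gluons, and its normalisation is fully perturbative.

For $\eta<1$, Eqs. (16) and (18) must agree when $M\ll|Q|\ll P_T$. In this range, $G\to\Sigma(Q)$, and Eq. (18) becomes $(d\hat\sigma_0/d^2p)\,7\pi\zeta_3M^2\,\Sigma(Q)^2$.

In Eq. (16), the same range is governed by $x_{13},x_{24}\to0$ with $c_t=1$, and by the other pairing. Changing variables from $(X,\,r-r')$ to $(x_{13},x_{24})$, with unit Jacobian, gives

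$$
\frac{d\hat\sigma_0}{d^2p}\;\frac14\,(2\pi)^2\,[4\Sigma(Q)]^2\,\frac{m^4}{\pi^2}\int d^2r\,K_0^4(m|r|)
=\frac{d\hat\sigma_0}{d^2p}\;7\pi\zeta_3M^2\,\Sigma(Q)^2 .
$$

The two results match.

We now require $P_T>P_0$ for both mesons, and define $K_{\rm LI}=\hat\sigma_{\rm LI}/\hat\sigma_0$. Integrating the two regions over the momenta gives, for $\tau_0\to\infty$,

$$
\boxed{\;K_{\rm LI}\simeq
\begin{cases}
\dfrac{3\,C(\eta)}{3+2\eta}\;\tau_0^{-2\eta}, & 0<\eta<\tfrac12,\\[3mm]
\dfrac{21\pi\zeta_3}{4\,\tau_0}\displaystyle\int dt\,d\theta\;e^{-4|t|}\,\hat G(t,\theta)^2, & \eta>\tfrac12 .
\end{cases}\;} \tag{19}
$$

The second integral converges exactly when $\eta>1/2$, since $\Sigma^2\propto|Q|^{4\eta-4}$. The two lines are therefore complementary. In both cases, the resummation suppresses the LI term by a power of the cut.

The control region $\Delta\phi\le\pi/2$ corresponds to $|\theta|\ge\pi/2$. There, the second line of Eq. (19), restricted to these angles, holds for every $\eta>0$.

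At small $\eta$, one has $\hat G\simeq\eta/[2\pi(\cosh t-\cos\theta)]$. We use $\cosh t\ge1$ and $\int_{|\theta|\ge\pi/2}d\theta\,(2-2\cos\theta)^{-2}=1/3$ to obtain

$$
\lim_{\tau_0\to\infty}\tau_0\,\frac{\hat\sigma_{\rm LI}(\Delta\phi\le\pi/2)}{\hat\sigma_0}\;\le\;\frac{7\zeta_3}{8\pi}\,\eta^2+\mathcal O(\eta^3),
\qquad \frac{7\zeta_3}{8\pi}=0.33 . \tag{20}
$$

### 4.4 A bound for the LHC cuts

Expanding Eq. (17) gives the $\mathcal O(\alpha_S^7Y)$ correction to the large-$P_T$ spectrum (appendix B):

$$
C(\eta)\,\tau^{-2\eta}=1-2\eta\ln\frac{\tau}{\tau_*}+\mathcal O(\eta^2),\qquad
\tau_*=2\,e^{5/2-7\zeta_3/8}=8.51 . \tag{21}
$$

The suppression thus sets in only for $P_T\gg9$ GeV. Sections 4.2 and 4.3 should not be used at the present ATLAS and CMS thresholds. For these, we derive a bound that makes no assumption on $P_T$.

At large $N_c$, $|8_S\rangle$ is an equal mixture of the cyclic orderings (1234) and (1243), together with their reflections. On each ordering, $c_{ij}=\frac12$ for neighbours and $c_{ij}=0$ otherwise. Since $j$ is symmetric, both orderings contribute equally, and $H$ can be replaced by

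$$
H_4=\tfrac12\,(h_{12}+h_{23}+h_{34}+h_{41}).
$$

This is the four-site $SL(2,\mathbb C)$ spin chain. The scalar product of Eq. (5) is its invariant one [19], at zero total momentum. Let $\lambda_4$ be the top of its spectrum. The spectral theorem and the Cauchy–Schwarz inequality give

$$
\hat\sigma_{\rm LI}[w_1,w_2]\le e^{\lambda_4\eta}\sqrt{\hat\sigma_0[w_1,w_1]\;\hat\sigma_0[w_2,w_2]}\qquad(N_c\to\infty). \tag{22}
$$

For identical weights, that is, for equal cuts and $y_1=-y_2$, this reads $K_{\rm LI}\le e^{\lambda_4\eta}$.

The first correction obeys the same bound at $N_c=3$. Indeed, $\langle c_s\rangle=\frac12$ in the state $|8_S\rangle$. The symmetry $3\leftrightarrow4$ and Eq. (7) then give $\langle c_t\rangle=\langle c_u\rangle=\frac14$ for any $N_c$. It follows that $\langle\Psi_w|H|\Psi_w\rangle$ equals its planar value, and

$$
\frac{dK_{\rm LI}}{d\eta}\Big|_{\eta=0}\le\lambda_4\qquad(N_c=3,\ w_1=w_2). \tag{23}
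$$

Korchemsky, Kotański and Manashov [20] determined numerically $\lambda_4=0.67416$, which is $-E_4/4$ in their notation. Larger intercepts have been reported with other quantisation conditions [21]. Only normalisable states enter Eq. (22), and we rely on Ref. [20] for the top of their spectrum. Without this input, $h_{ij}\le4\ln2$ only gives $\lambda_4\le8\ln2$.

At $\eta=0.6$, the first correction is then at most about $+40\%$, and the planar all-order factor is at most 1.5. A BFKL-like growth would instead give $e^{4\eta\ln2}=5.3$.

Eq. (22) does not extend to $N_c=3$ at large $\eta$. The two-ladder term (18) has colour weight $2/(N_c^2-1)$, but it eventually grows as $e^{8\eta\ln2}$.

## 5 Colour-singlet contributions: resummed double-real term

The DR term has the Mueller–Navelet form [22]

$$
d\hat\sigma_{\rm DR}=\frac{\alpha_S^2}2\int\!\frac{d^2k\,d^2k'}{k^2\,k'^2}\;d\Phi(k)\,G(k,k')\,d\Phi(-k'). \tag{24}
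$$

Here $d\Phi$ is the impact factor for $g\to J/\psi+g$ [9], recalled in appendix C. It is normalised so that $\Phi=N_c$ for $g\to g$. By section 3.1, Eqs. (5) and (24) together form the complete LL CS cross section.

Let $z$ be the momentum fraction of the meson, and $\bar z=1-z$. For $k^2\gg M^2$, the integral over the meson momentum is logarithmic around $p=zk$. Appendix C gives, at leading logarithm in $\tau_0$,

$$
\Phi(k)\big|_{P_T>P_0}\simeq\frac{20\,\alpha_S^2R^2}{9\pi M\,k^2}\,\ln\tau_0\int_0^1\!dz\;\frac{\bar z}{z(2-z)^2}\,\Theta(z|k|-P_0).
$$

We define $\mu(\omega)=\int_0^1dz\,z^{\omega-1}\bar z/(2-z)^2$. The Mellin moment of $\Phi$ that enters Eq. (24) is proportional to $\mu(3+2i\nu)/(3+2i\nu)$. Dividing by the integral of Eq. (4), we obtain

$$
\frac{\hat\sigma_{\rm DR}}{\hat\sigma_0}\simeq\frac{24}{\pi^3}\,\ln^2\tau_0\int\! d\nu\,\frac{|\mu(3+2i\nu)|^2}{9+4\nu^2}\,e^{\eta\chi_0(\nu)}
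\;\le\;\frac4{\pi^2}\Big(8\ln2-\frac{11}2\Big)^2\,16^\eta\,\ln^2\tau_0 . \tag{25}
$$

The inequality uses $|\mu(3+2i\nu)|\le\mu(3)=8\ln2-\frac{11}2$.

Ref. [2] neglected the DR term, expecting it to have no kinematical enhancement. Eq. (25) shows that it is enhanced by a double logarithm. It also escapes the power suppression (19). At fixed $\eta>0$, it therefore overtakes the LI term as $P_0\to\infty$, both in total and in the control region.

The numerical coefficient on the right of Eq. (25) is however only $8.3\times10^{-4}$. This supports neglecting the DR term at present cuts, although we have not evaluated the subleading logarithms.

## 6 Conclusions

We have extended the CS cross section for $J/\psi$ pairs at large rapidity separation from $\mathcal O(\alpha_S^6)$ to all orders in $\alpha_S|\Delta y|$. For three colours, we have solved the four-reggeon evolution of the LI term near $Q=0$ at any $P_T$, and at all azimuthal separations at large $P_T$. The resummation steepens its spectrum to $P_T^{-8-\min(4\eta,\,2)}$. Its contribution to the DPS control region is suppressed by $M^2/P_T^2$ and given by Eq. (18).

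At the present cuts, the first correction and the planar series can raise the LI term by at most about 40% and 50% respectively, given the spectrum of Ref. [20]. This is well within the scale uncertainty of an $\alpha_S^6$ cross section. To this accuracy, the conclusion of Ref. [2] that the LI term cannot replace DPS survives the high-energy logarithms.

Our results have several limits. We have no all-order bound for $N_c=3$ at moderate $P_T$ once $Q$ is integrated over. We have not included next-to-leading logarithms, radiation outside the rapidity interval, intrinsic $k_T$ or the colour-octet channels. Finally, we have not folded our formulae with parton densities, which a direct comparison with the data would require.

## A Colour matrices

We use the orthonormal basis $(1,\,8_S,\,27,\,8_A,\,10\oplus\overline{10})$, labelled by the representation of the pair (12). The other singlet states decouple by charge conjugation. On a representation with Casimir $C$, one has $c_s=1-C/(2N_c)$. Hence

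$$
c_s={\rm diag}\big(1,\tfrac12,-\tfrac13,\tfrac12,0\big),\qquad c_{t,u}=\tfrac12\,(1-c_s\pm D).
$$

The symmetric matrix $D$ is odd under $3\leftrightarrow4$. It thus only connects the first three states to the last two. Moreover $D_{1,10}=0$, because $T_1$ is an octet operator.

The identity ${\rm tr}(F^aF^bD^c)=\frac{N_c}2d^{abc}$, for the adjoint matrices built from $f^{abc}$ and $d^{abc}$, gives $D_{8_S,8_A}=\frac12$.

The (13)(24) singlet has components $v=\frac18(1,\sqrt8,\sqrt{27},\sqrt8,\sqrt{20})$, so its weight in $|8_S\rangle$ is $1/8$. The condition $c_tv=v$ fixes the remaining entries:

$$
D_{1,8_A}=\frac1{\sqrt2},\qquad D_{27,8_A}=\frac1{\sqrt6},\qquad D_{8_S,10}=\sqrt{\frac25},\qquad D_{27,10}=\frac2{\sqrt{15}} .
$$

As a check, ${\rm tr}\,c_t^2=29/18={\rm tr}\,c_s^2$. Equivalent matrices describe soft radiation in $gg\to gg$ [23].

## B Bessel integrals

We set $m=1$ and $|k|=2\sinh t$. The Fourier transform of the weight $K_0^2(|r|)/\pi$ is $F=2t/\sinh2t$. Parseval's identity gives

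$$
\int d^2r\,K_0^4=4\pi\int_0^\infty\!\frac{t^2\,dt}{\sinh2t}=\frac{7\pi\zeta_3}4 .
$$

Next, we use $\ln|x|=\int_0^\infty(dk/k)\,[\Theta(b_0-k)-J_0(k|x|)]$ and $dk/k=\coth t\,dt$. This yields

$$
\langle\!\langle\ln|r|\rangle\!\rangle=\ln b_0-1,\qquad
\Big\langle\!\Big\langle\ln\frac{|r\pm r'|}{|r|}\Big\rangle\!\Big\rangle=\int_0^\infty\! dt\,\coth t\,(F-F^2)=\frac{7\zeta_3}8-\frac12 .
$$

The last step follows from

$$
\frac1{\sinh^3t\,\cosh t}=\frac{\cosh t}{\sinh^3t}-\frac2{\sinh2t}
$$

and one integration by parts. Inserting these averages in Eq. (17), with $\langle c_s\rangle=\frac12$ and $\langle c_{t,u}\rangle=\frac14$, gives $C'(0)=5+2\ln2-7\zeta_3/4$. This is Eq. (21).

## C The double-real vertex

We rewrite Eqs. (2.37)–(2.39) of Ref. [9] in our normalisation, with Euclidean momenta in units of $M$:

$$
d\Phi=\frac{20\,\alpha_S^2R^2}{9\pi^2M^3}\,\frac{z\bar z\;W\;dz\,d^2p}{(1+p^2)^2\,[(p-k)^2+\bar z(1+k^2)]^2\,[(p-zk)^2+\bar z^2]^2},
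$$

where

$$
\begin{aligned}
W={}&k^6z^2(1+\bar z^2+\bar z^2p^2)-2z^2\bar z^2(k\cdot p)^2\\
&+k^4\big[\bar z^4+\bar z^2p^4+(5z^4-12z^3+13z^2-6z+2)\,p^2-2z\,(k\cdot p)\,(z^3-z^2+z+1+\bar z^2p^2)\big]\\
&+k^2\big[(\bar z^2+(1-z\bar z)p^2)^2+2z^2(2+\bar z^2)(k\cdot p)^2-2z\,(k\cdot p)\,(\bar z^3+(2z^3-3z^2+2z+1)\,p^2)\big].
\end{aligned}
$$

For $k\to0$, the azimuthal average of $2W/k^2$ is $(p^2+\bar z^2)^2+\bar z^4(1+p^2)^2+z^4p^4$. This reproduces the known $gg\to J/\psi\,g$ cross section [24].

For large momenta, the terms of highest degree combine into $W\simeq\bar z^2k^4p^2\,(p-zk)^2$. Near $p=zk$, the first two denominators become $z^4k^4$ and $\bar z^2(2-z)^2k^4$. The integral over $p-zk$ then gives $\pi\ln\tau_0$ at leading logarithm, which is the form used in section 5.
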